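\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Cycle lengths in sparse graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C(G)$ be the set of cycle lengths of a graph $G$. Settling a conjecture
of Erd\H{o}s, Sudakov and Verstra\"{e}te proved that if $G$ has average degree
$d$ and girth $g$, then there are $\Omega(d^{\lfloor (g-1)/2\rfloor})$
consecutive even integers in $C(G)$. We give a short, self-contained proof,
with a better constant. It rests on one observation: if a vertex has neighbors
in two different branches of a breadth-first search tree, then a path leaving
that vertex can be closed into a cycle through one of the two, whichever
branch the path ends in. Neither P\'{o}sa's lemma nor $\theta$-graphs are
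needed. The same argument gives the theorems of Sudakov and Verstra\"{e}te on
graphs of large chromatic number, on $H$-free graphs, and on cycle lengths in
a prescribed sequence.
\end{abstract}

\section{Introduction}

Write $C(G)$ for the set of all $\ell$ such that the graph $G$ has a cycle of
length $\ell$. No fixed integer is forced into $C(G)$ by large average degree,
since the girth may be arbitrarily large. Large average degree does force a
long run of consecutive even integers somewhere in $C(G)$:
Verstra\"{e}te~\cite{V} found a run whose length is linear in the average
degree, and Sudakov and Verstra\"{e}te~\cite{SV} found much longer runs in
graphs without short cycles. The aim of this paper is to prove the latter
result by a direct and elementary argument.

\subsection{Graphs of large girth}

Erd\H{o}s conjectured that average degree $d$ and girth $g$ force
$\Omega(d^{\lfloor (g-1)/2\rfloor})$ different cycle lengths. Erd\H{o}s,
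Faudree, Rousseau and Schelp~\cite{EFRS} settled the case $g=5$. The main
theorem of~\cite{SV} confirms the conjecture for every $g$, with lengths that
are consecutive even integers. We prove it in the following explicit form.

\begin{theorem}\label{main}
If $G$ has average degree $d\geq 40$ and girth $g$, and
$k=\lfloor (g-1)/2\rfloor$, then $C(G)$ contains at least
\[ \frac14\left\lfloor \frac{d-8}{32}\right\rfloor^{k}
   \;=\;\Omega\big(d^{\lfloor (g-1)/2\rfloor}\big) \]
consecutive even integers.
\end{theorem}

The explicit bound in the proof in~\cite{SV} is $q^k$ for average degree
$192(q+1)$, where Theorem~\ref{main} gives $\frac14(6q+5)^k$. Thus the implied
constant depends on $g$ in both proofs, and the present bound is the larger
one for all positive integers $q$ and $k$.

The proof in~\cite{SV} runs as follows. The Moore bound shows that small sets
expand, and P\'{o}sa's rotation lemma~\cite{P} turns expansion into a long
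path. One breadth-first search tree completes this path to a large
$\theta$-graph, which lies in two consecutive levels of another such tree. The
branches of the second tree partition the $\theta$-graph, and the $AB$-path
lemma of Bondy and Simonovits~\cite{BS} (see also~\cite{V}) supplies paths of
all required lengths across the partition. The tree closes these paths into
cycles.

We keep the Moore bound, and the method of~\cite{BS,V,SV} for closing paths
through the branches of a tree. The closest earlier work on the remaining
steps is by Jiang and Ma~\cite{JM}, who obtained a linear number of
consecutive even lengths without the $AB$-path lemma. They color edges with
two colors according to the branches, find a long cycle in the denser color by
the Erd\H{o}s--Gallai theorem, and link it to an edge of the other color. This
produces a path whose first edge differs in color from all the rest, and they
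close up its initial segments.

Like Jiang and Ma, we use the initial segments of a single path. The new point
is to hold \emph{two} possible first edges in reserve, and to choose between
them separately for each segment. The path may then visit the branches in any
manner, so all we need is a long path from a given vertex. We obtain it by a
standard depth-first search argument; see Ben-Eliezer, Krivelevich and
Sudakov~\cite{BKS} and Krivelevich~\cite{K}. Depth-first search was applied to
$H$-free graphs by Krivelevich and Samotij~\cite{KS}, and Wang and
Wang~\cite{WW} recently used the long cycles it provides together with
breadth-first search levels.

The proof of Theorem~\ref{main} is given in Section~2 and uses no outside
result. It ends with Section~2.1, and the rest of the paper shows that the
other theorems of~\cite{SV} also follow quickly.

\subsection{$H$-free graphs}

Let $\mathrm{ex}(n,H)$ be the largest number of edges in an $n$-vertex graph
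which is $H$-free, that is, has no copy of $H$ as a subgraph. In Section~3 we
recover Theorem~1.2 of~\cite{SV}.

\begin{theorem}\label{main2}
Fix a graph $H$ and reals $c>0$ and $t>1$ such that
$\mathrm{ex}(n,H)\leq cn^{2-1/t}$ for all $n$. Then every $H$-free graph of
average degree $d$ has cycles of $\Omega(d^{t/(t-1)})$ consecutive even
lengths.
\end{theorem}

Such $c$ and $t$ exist for every bipartite $H$~\cite{KST}. The hypothesis
holds with $t=r$ if $H$ is bipartite and all degrees on one side are at most
$r$, where $r\geq 2$~\cite{AKS}, and with $t=k/(k-1)$ if
$H=C_{2k}$~\cite{BS}.

\subsection{Cycle lengths in a prescribed sequence}

Let $\sigma$ be an infinite increasing sequence of positive even integers, and
let $\pi(1)<\pi(2)<\cdots$ be a subsequence. Put $\pi(0)=1$ and
$\Delta(1)=\pi(1)$. For $i\geq 2$, let $\Delta(i)$ be the largest gap between
consecutive terms of $\sigma$ up to $\pi(i)$. In Section~4 we recover
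Theorem~1.3 of~\cite{SV}. Logarithms are natural.

\begin{theorem}\label{main3}
If $G$ has $n$ vertices and $C(G)$ contains no term of $\sigma$, then for
every $r\geq 1$ the average degree of $G$ is at most
\[ \exp\left(6r+\sum_{i=1}^r\frac{2\log\Delta(i)}{\pi(i-1)}
   +\frac{2\log n}{\pi(r)}\right). \]
\end{theorem}

For the powers of two this yields the bound $e^{O(\log^* n)}$ of~\cite{SV}.
By much deeper methods, Liu and Montgomery~\cite{LM} replaced that bound by a
constant, and a recent preprint of Liu, Yu and Zeng~\cite{LYZ} characterizes
the sequences for which a constant bound holds.

\section{Graphs of large girth}

Graphs are finite and simple and have at least one vertex. The length of a
path is its number of edges. We recall two standard facts, in which $q$ and
$k$ are positive integers.

\begin{itemize}
\item[(A)] \emph{A graph with at least $q$ times as many edges as vertices has
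a connected subgraph of minimum degree at least $q+1$.} Indeed, the hypothesis
survives deleting a vertex of degree at most $q$, and passing to a densest
component.

\item[(B)] (Moore bound) \emph{A graph of minimum degree at least $q+1$ and
girth more than $2k$ has at least $q^k+2$ vertices.} Indeed, any vertex is the
start of at least $(q+1)q^{k-1}\geq q^k+1$ paths of length $k$, and their
other ends are distinct.
\end{itemize}

The first lemma is the depth-first search argument.

\begin{lemma}\label{dfs}
Let $y$ be a vertex of a graph $\Gamma$ of minimum degree at least $\delta$,
and suppose that a longest path starting at $y$ has $\ell$ vertices. Then
$\Gamma$ has a subgraph with at most $2\ell$ vertices and average degree at
least $\delta/2$.
\end{lemma}

\begin{proof}
Start with the one-vertex path $P=y$ and the set $S=\emptyset$, and repeat the
following step until $P$ is empty. If the last vertex of $P$ has a neighbor
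outside $W=S\cup V(P)$, append one such neighbor to $P$; otherwise move the
last vertex from $P$ to $S$. Since $W$ never shrinks, it always contains all
neighbors of $S$. At the end, $S$ is therefore the whole component of $y$,
which has at least $\ell$ vertices. So at some moment $|S|=\ell$. At that
moment $|W|\leq 2\ell$, and the degrees in $\Gamma[W]$ sum to at least
$\delta\ell$.
\end{proof}

The second lemma is the main step. Given a connected graph with a chosen root,
let $L_i$ be the set of vertices at distance $i$ from the root. A
breadth-first search tree is formed by joining each vertex of $L_i$, for
$i\geq 1$, to one of its neighbors in $L_{i-1}$. If the graph is bipartite,
then every edge joins two consecutive levels.

\begin{lemma}\label{fork}
Let $G$ be a connected bipartite graph with a chosen root, and let $F$ be a
connected subgraph of $G[L_i\cup L_{i+1}]$ of minimum degree at least two.
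Then there are a path $ayb$ in $F$ and an integer $1\leq h\leq i$ with the
following property: whenever $F-\{a,b\}$ has a path of odd length $j$ starting
at $y$, we have $2h+j+1\in C(G)$.
\end{lemma}

\begin{proof}
The set $X=V(F)\cap L_i$ has at least two vertices. Let $w\in L_{i-h}$ be
their closest common ancestor in a breadth-first search tree $T$. Divide $X$
into \emph{branches}, according to the child of $w$ through which a vertex is
reached in $T$. By the choice of $w$ there are at least two branches. Vertices
in different branches are joined in $T$ by a path of length $2h$, whose
interior lies in levels before $L_i$ and so avoids $F$.

Take a path in $F$ between two different branches. Every second vertex on it
lies in $X$, so it has a subpath $ayb$ with $a,b\in X$ in different branches.
Now let $Q$ be a path of odd length $j$ in $F-\{a,b\}$ from $y$ to a vertex
$z$. Then $z\in X$, and $z$ cannot share a branch with both $a$ and $b$. Say
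$z$ and $a$ are in different branches. The edge $ay$, the path $Q$ and the
path in $T$ from $z$ to $a$ form a cycle of length $1+j+2h$.
\end{proof}

Together the lemmas give a statement about arbitrary graphs: either there is a
long run of even cycle lengths, or there is a small dense subgraph. The last
sentence of the statement is for use in Sections~4 and~5.

\begin{theorem}\label{general}
Let $\delta$ be a positive integer and let $G$ have average degree at least
$8(\delta+1)$. Then, for some $m\geq 1$, the set $C(G)$ contains $m$
consecutive even integers and $G$ has a subgraph with at most $4m+2$ vertices
and average degree at least $\delta/2$. If $G$ is connected and bipartite,
then average degree at least $4(\delta+1)$ suffices, and the least of the $m$
integers is at most twice the radius of $G$.
\end{theorem}

\begin{proof}
A maximum cut contains at least half of the edges. Passing to a densest
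component of the cut, we may assume that $G$ is connected and bipartite, with
$e(G)\geq 2(\delta+1)|V(G)|$. Choose the root so that the levels are
$L_0,\dots,L_\rho$, where $\rho$ is the radius. The graphs
$G[L_i\cup L_{i+1}]$, $0\leq i<\rho$, cover every edge, and cover each vertex
at most twice. So one of them has at least $\delta+1$ times as many edges as
vertices, and by~(A) it has a connected subgraph $F$ of minimum degree at
least $\delta+2$.

Take $a,y,b$ and $h$ from Lemma~\ref{fork}. The graph $\Gamma=F-\{a,b\}$ has
minimum degree at least $\delta$. Let a longest path from $y$ in $\Gamma$ have
$\ell\geq 2$ vertices, and put $m=\lfloor \ell/2\rfloor$. Its initial segments
of lengths $1,3,\dots,2m-1$ show that
\[ 2h+2,\;2h+4,\;\dots,\;2h+2m\;\in\;C(G), \]
where $2h+2\leq 2i+2\leq 2\rho$. Lemma~\ref{dfs} gives the required subgraph,
since $2\ell\leq 4m+2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

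Let $q=\lfloor (d-8)/32\rfloor$ and apply Theorem~\ref{general} with
$\delta=4q$. We obtain $m$ consecutive even integers in $C(G)$, and a subgraph
with at most $4m+2$ vertices and average degree at least $2q$. Its girth
exceeds $2k$, so (A) and (B) give $4m+2\geq q^k+2$. Hence $m\geq q^k/4$.
\qed

\subsection{Graphs of large chromatic number}

When $F$ lies inside one level, the argument of Lemma~\ref{fork} produces
lengths of both parities. This gives Theorem~2.7 of~\cite{SV}.

\begin{theorem}\label{chi}
Let $q$ and $k$ be positive integers. If $G$ has chromatic number at least
$8q+5$ and girth more than $2k$, then $C(G)$ contains at least $q^k/2$
consecutive integers.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected; choose any root. Some level $L_i$ spans a
graph of chromatic number at least $4q+3$, since otherwise two palettes of
$4q+2$ colors, used on alternate levels, would color $G$. Let $F$ be a minimal
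subgraph of $G[L_i]$ of chromatic number $4q+3$. It is connected and
non-bipartite, and has minimum degree at least $4q+2$.

Define $h$ and the branches of $X=V(F)$ as in the proof of Lemma~\ref{fork}.
Any two vertices of $F$ are joined in $F$ by a walk of even length. Looking at
every second vertex of such a walk between different branches, we find a path
$ayb$ with $a$ and $b$ in different branches. A path of any length $j\geq 0$
from $y$ in $F-\{a,b\}$ now ends in $X$, and closes as before into a cycle of
length $2h+j+1$. If the longest such path has $\ell$ vertices, we obtain
$\ell$ consecutive lengths. Lemma~\ref{dfs} with $\delta=4q$, followed by (A)
and (B), gives $2\ell\geq q^k+2$.
\end{proof}

\section{$H$-free graphs}

Here the bound on $\mathrm{ex}(n,H)$ takes the place of the Moore bound.

\begin{proof}[Proof of Theorem~\ref{main2}]
For $d\geq 16$, apply Theorem~\ref{general} with
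$\delta=\lfloor d/8\rfloor-1$. The subgraph it provides is $H$-free, so
$\delta/2\leq 2c(4m+2)^{1-1/t}$. Therefore $m=\Omega(d^{t/(t-1)})$.
\end{proof}

\section{Cycle lengths in a prescribed sequence}

As in~\cite{SV}, we use induction on $r$, and control where the run begins by
passing to a subgraph of small radius. The following claim is standard;
compare~\cite{V}.

\begin{claim}\label{ball}
Let $p$ be a positive integer. An $n$-vertex graph of average degree $d\geq 4$
has a connected bipartite subgraph of radius at most $p$ and average degree at
least $\frac14 dn^{-1/p}$.
\end{claim}

\begin{proof}
A maximum cut and (A), with $q=\lfloor d/4\rfloor$, give a bipartite subgraph
$G'$ of minimum degree more than $d/4$. Let $B_j$ be the ball of radius $j$
about a fixed vertex in $G'$. Since $|B_0|=1$ and $|B_p|\leq n$, some $j<p$
satisfies $|B_{j+1}|\leq n^{1/p}|B_j|$. The degrees in $G'[B_{j+1}]$ sum to at
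least $d|B_j|/4$, so this subgraph has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Define an increasing sequence by $A_0=1$ and
$A_r=e^6\Delta(r)^{2/\pi(r-1)}A_{r-1}$. We must show that an $n$-vertex graph
$G$ with no cycle length in $\sigma$ has average degree
$d\leq A_rn^{2/\pi(r)}$. This is trivial for $r=0$. Let $r\geq 1$, assume the
assertion for all smaller indices, and suppose that $d>A_rn^{2/\pi(r)}$.

Claim~\ref{ball} gives a connected bipartite subgraph of radius at most
$\pi(r)/2$ and average degree at least $A_r/4$. Apply Theorem~\ref{general} to
it with $\delta=\lfloor A_r/16\rfloor-1$, noting that $\delta\geq A_r/32$
because $A_r>64$. We obtain $m$ consecutive even integers in $C(G)$, the least
of them at most $\pi(r)$, and a subgraph $J$ with at most $4m+2$ vertices and
average degree at least $A_r/64$.

These $m$ integers lie either below $\sigma(1)$, or strictly between two
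consecutive terms of $\sigma$ that are at most $\pi(r)$. Hence
$2m+2\leq\Delta(s)$ for some $s\in\{1,r\}$, and $J$ has at most $2\Delta(s)$
vertices. By the assertion for $s-1$, the average degree of $J$ is at most
\[ A_{s-1}\big(2\Delta(s)\big)^{2/\pi(s-1)}\;\leq\;4e^{-6}A_s\;<\;A_r/64, \]
since $e^6>256$. This is a contradiction.
\end{proof}

\section{Concluding remarks}

$\bullet$ {\bf The even cycle theorem.} The case $H=C_{2k}$ of
Theorem~\ref{main2} uses the bound $\mathrm{ex}(n,C_{2k})=O(n^{1+1/k})$
of~\cite{BS}, which the present argument also proves. If an $n$-vertex graph
has at least $16kn^{1+1/k}$ edges, apply Claim~\ref{ball} with $p=k$ and then
Theorem~\ref{general} with $\delta=2k-1$. In the proof of that theorem, greedy
extension gives $\ell\geq\delta+1$, so $m\geq k$. A run of at least $k$
positive even integers which begins at or below $2k$ contains $2k$.

\bigskip

\noindent $\bullet$ {\bf Dependence on the girth.} The factor $32$ in
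Theorem~\ref{main} comes from five halvings of the degree: the cut, the choice
of two levels, Lemma~\ref{dfs}, and the two uses of~(A). We have not tried to
optimize it. Like the proof in~\cite{SV}, this argument loses a factor
exponential in $g$, and it would be interesting to know how much of that loss
can be avoided.

\end{document}
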